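\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\qed}{\rule{0.5em}{1.5ex}}
\newenvironment{proof}{{\noindent \bf Proof.}}{{\hfill~\qed} \vspace{1em}}

\newcommand{\dst}{\mathsf{dist}}

\title{Beer Path Queries in Outerplanar Graphs\\
via Breadth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In an edge-weighted graph with beer stores at some of its vertices, a
\emph{beer path} is a path that passes a store. Bacic, Mehrabi, and Smid
proved that linear preprocessing of an outerplanar graph suffices to
find the weight of a shortest beer path between two query vertices in
inverse-Ackermann time, and the path itself in time proportional to its
number of vertices.

We give a short proof of both results, including the full trade-off
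between space and query time. The breadth-first levels of the graph
define a tree of intervals, and a query amounts to multiplying
$2 \times 2$ matrices along this tree. A standard path-product structure
then gives the first result, and multiplying the matrices one at a time
gives the second.
\end{abstract}

\section{Introduction}
Suppose that a route planner is asked, over and over, for the quickest
way to a party, and that every guest has promised to bring beer. What
should the planner compute in advance?

A \emph{beer graph} is an undirected graph $G$ with positive edge weights
$\omega(u,v)$ and a designated set of vertices, the \emph{beer stores}.
Throughout, a path may repeat vertices and edges, and it is a
\emph{beer path} if it contains a store. We write $\dst(u,v)$ and
$\dst_B(u,v)$ for the least weight of a path and of a beer path,
respectively, from $u$ to $v$.

These notions are due to Bacic, Mehrabi, and Smid~\cite{BMS}, who proved
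the two theorems below for outerplanar graphs. Hanaka
\emph{et al.}~\cite{HOSS} extended the bounds for beer distances to
series-parallel graphs and beyond. Gudmundsson and Sha~\cite{GS} treated
digraphs of bounded treewidth, for which Chaudhuri and
Zaroliagis~\cite{CZ} had studied ordinary distances. The structures
in~\cite{CZ,GS} need $O(\alpha(n) L)$ time for a path with $L$ vertices.
The only proof of the $O(L)$ bound that we know of is the original one.

\subsection{Our Results}
We use the same inverse Ackermann function as~\cite{BMS}. Put
$A_0(i)=i+1$, and obtain $A_{\ell+1}(i)$ by applying $A_\ell$ to $i+8$ a
total of $i+1$ times. Then
$\alpha(m,n)=\min\{\ell : A_\ell(\lfloor m/n \rfloor)>n\}$ and
$\alpha(n)=\alpha(n,n)$. Our contribution is a new proof of the following
two theorems of~\cite{BMS}.

\begin{theorem} \label{thmdist}
Given an outerplanar beer graph on $n$ vertices and an integer
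$m \geq n$, one can build, in $O(m)$ time and space, a data structure
that returns $\dst(s,t)$ and $\dst_B(s,t)$ for any vertices $s$ and $t$
in $O(\alpha(m,n))$ time.
\end{theorem}

\begin{theorem} \label{thmpath}
Given an outerplanar beer graph on $n$ vertices, one can build, in $O(n)$
time and space, a data structure that returns a shortest beer path
between any vertices $s$ and $t$ in $O(L)$ time, where $L$ counts the
vertices of the returned path.
\end{theorem}

The proof in~\cite{BMS} triangulates the graph, makes every edge a
shortest path, and computes the beer distances of edges by a list of
recurrences. It then works in the dual tree, where a path of $G$ with few
edges may correspond to a long tree path. For this reason,
Theorem~\ref{thmpath} requires a second construction, involving fans,
closest-colour queries, and an acyclic graph that is built for each query
and whose size has to be bounded.

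We replace the dual by a tree that is read off from a breadth-first
search of $G$. In this tree, the path between $s$ and $t$ is at most a
constant factor longer than \emph{any} path between them in $G$, counting
edges. Hence one query formula proves both theorems, and the second
construction disappears. The graph is used as given, and one elimination
rule takes the place of the recurrences.

Several ingredients are borrowed. Reducing distance queries to products
along a tree is the method of~\cite{CZ} and~\cite{BMS}.
Lemma~\ref{lemchain} adapts the treatment of fans in~\cite{BMS}. Our tree
is a Cartesian tree~\cite{V} with ties merged, and is close to the
layering partitions of Chepoi and Dragan~\cite{CD}. The elimination in
Section~\ref{seclocal} is the classical one for path
algebras~\cite{BC,PWK}. Distance and beer distance are also handled as a
pair in~\cite{HOSS}, and our arithmetic on pairs encodes the usual
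product of a graph with an automaton~\cite{BJM}. Paths are unpacked as in
contraction hierarchies~\cite{GSSD}.

\subsection{Preliminaries and Organization}
As in~\cite{BMS}, weights can be added, subtracted, and compared in
constant time. We assume that $G$ is connected. Otherwise, we treat each
component on its own, replacing $m$ by $n' \lfloor m/n \rfloor$ for a
component with $n'$ vertices; this does not increase $\alpha$.

We number the vertices $1,\ldots,n$ so that no two edges \emph{cross},
that is, there are no edges $(u,v)$ and $(u',v')$ with $u<u'<v<v'$;
see~\cite{BK}. To do so in $O(n)$ time, join a new vertex $z$ to all
vertices, embed the resulting planar graph~\cite{CNAO}, and use the
cyclic order around $z$. If $u<u'<v<v'$ and $(u,v)$ is an edge, then the
triangle $z,u,v$ separates $u'$ from $v'$. An edge $(u,v)$
\emph{passes over} the vertices strictly between $u$ and $v$.

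We compute with \emph{pairs} $(d,\beta)$, where
$0 \leq d \leq \beta \leq \infty$, using the operations
\begin{align*}
(d,\beta) \oplus (d',\beta') &= (\min(d,d'),\ \min(\beta,\beta')), \\
(d,\beta) \cdot (d',\beta') &= (d+d',\ \min(d+\beta',\beta+d')).
\end{align*}
These are the min-plus sum and product of the matrices
$\left(\begin{smallmatrix} d & \beta \\ \infty & d
\end{smallmatrix}\right)$. Both operations are associative and
commutative, the empty product is $(0,\infty)$, and the product
distributes over sums. Infinite sums are coordinatewise infima.

The \emph{value} of a path of weight $d$ is $(d,d)$ if it is a beer path,
and $(d,\infty)$ if it is not. The value of a set of paths is the sum of
their values. Thus, the set of all paths from $u$ to $v$ has value
\[ D(u,v) = (\dst(u,v), \dst_B(u,v)) = D(v,u). \]
Concatenating paths multiplies their values. Therefore, $D(u,x)D(x,v)$ is
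the value of the set of paths from $u$ to $v$ through $x$, and we have:

\begin{observation} \label{obssep}
If every path from $u$ to $v$ meets the vertex set $X$, then
$D(u,v) = \bigoplus_{x \in X} D(u,x) D(x,v)$.
\end{observation}

Section~\ref{sectools} recalls two standard data structures.
Theorem~\ref{thmdist} is proved in Section~\ref{secdist} and
Theorem~\ref{thmpath} in Section~\ref{secpath}. Both rely on
Lemma~\ref{lemlocal}, which is proved in Section~\ref{seclocal}.

\section{Query Problems on Arrays and Trees} \label{sectools}
We cite the following two results, both of which are also used
in~\cite{BMS}.

\begin{lemma}[Range minima \cite{BF}] \label{lemrmq}
After $O(N)$ preprocessing of an array of $N$ numbers, the leftmost and
the rightmost minimum of any subarray can be located in $O(1)$ time.
\end{lemma}

\begin{lemma}[Path products \cite{C}; see also \cite{AS}] \label{lemprod}
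Let the edges of a rooted tree with $N$ nodes carry elements of a
semigroup, not necessarily commutative, whose operation takes $O(1)$
time. For any $M \geq N$, after preprocessing in $O(M)$ time and space,
the product along the path from any node up to any proper ancestor can be
computed in $O(\alpha(M,N))$ time.
\end{lemma}

Lemma~\ref{lemrmq} also gives, in $O(1)$ time, the lowest common ancestor
of two distinct leaves and its two children that lead to them. Indeed,
consider the part of the Euler tour between the two leaves. Its entries
of least depth are visits to the lowest common ancestor. One of the two
children comes just before the first of these visits, and the other just
after the last.

\section{Beer Distance Queries in Outerplanar Graphs} \label{secdist}
The \emph{level} $h(v)$ of a vertex $v$ is the least number of edges on a
path from $v$ to vertex~$1$. The levels are found by breadth-first
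search, and adjacent vertices differ in level by at most one. The next
lemma is our only use of outerplanarity.

\begin{lemma} \label{lemover}
If an edge $(u,v)$ passes over $y$, then $h(y) > \min(h(u),h(v))$ and,
consequently, $h(y) \geq \max(h(u),h(v))$.
\end{lemma}
\begin{proof}
Follow a path with $h(y)$ edges from $y$ to vertex $1$. The levels
decrease along it, and it ends at a vertex that is not strictly between
$u$ and $v$. Since edges do not cross, the first such vertex on the path
is $u$ or $v$.
\end{proof}

\subsection{The Tree of Intervals}
Add two isolated vertices $0$ and $n+1$, which are not stores and have
level $-1$. An interval $I=[a,b]$ of vertices has the set of \emph{ends}
$\partial I = \{a,b\}$, and its \emph{interior} is
$I \setminus \partial I$.

We define a tree $T$ of intervals with root $[0,n+1]$. Let $I=[a,b]$ be a
node with non-empty interior, and let $h(I)$ be the least level in this
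interior. The \emph{chain} of $I$ consists of the interior vertices
$x_1 < \cdots < x_k$ of level $h(I)$. Put $x_0=a$ and $x_{k+1}=b$. The
children of $I$ are
\begin{enumerate}
\item the leaves $[x_i,x_i]$, for $1 \leq i \leq k$, and
\item those intervals $[x_i,x_{i+1}]$, for $0 \leq i \leq k$, whose
      interior is not empty.
\end{enumerate}
For example, the cycle $1,2,\ldots,6$ has the internal nodes $[0,7]$,
$[1,7]$, $[2,6]$, and $[3,5]$, with chains $(1)$, $(2,6)$, $(3,5)$, and
$(4)$.

By induction from the root, both ends of an internal node $I$ have level
less than $h(I)$, and $h(I)<h(J)$ for every internal child $J$ of $I$.
Each vertex $v$ with $1 \leq v \leq n$ lies in exactly one chain, so it
has exactly one leaf $[v,v]$, and $T$ has at most $2n$ nodes. A chain of
$k$ vertices is found from left to right with at most $k+1$ range-minimum
queries on $h$. Hence, $T$ can be built in $O(n)$ time.

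\begin{lemma} \label{lemsep}
Let $I$ be a node of $T$.
\begin{enumerate}
\item All neighbours of an interior vertex of $I$ are in $I$. Hence,
      every path that starts in $I$ and does not finish in the interior
      of $I$ meets $\partial I$.
\item No edge between two interior vertices of $I$ passes over a vertex
      of the chain of $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
An edge from an interior vertex $u$ to a vertex outside $I$ would pass
over an end $y$ of $I$, and $h(y)<h(I) \leq h(u)$. An edge $(u,v)$ that
violates the second claim would pass over a vertex $y$ with
$h(y) = h(I) \leq \min(h(u),h(v))$. Both contradict Lemma~\ref{lemover}.
\end{proof}

For each vertex $x_i$ in the chain of a node $[a,b]$, let
\[ P(x_i) = \{a,\, b,\, x_{i-1}\}. \]
Also, let $P(0)=\emptyset$ and $P(n+1)=\{0\}$. We call vertices $x$ and
$y$ \emph{close} if $x=y$, $x \in P(y)$, or $y \in P(x)$. Any two
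consecutive vertices among $x_0,\ldots,x_{k+1}$ are close. Applying this
to the parent of $[a,b]$, or using $P(n+1)$ at the root, we see that $a$
and $b$ are close. Thus, $a$ and $b$ are close to all of
$x_0,\ldots,x_{k+1}$.

\begin{lemma} \label{lemlocal}
The pairs $D(x,y)$, for all close vertices $x$ and $y$, can be computed
in $O(n)$ total time.
\end{lemma}

The proof is in Section~\ref{seclocal}. We store with each vertex $v$ the
at most four pairs $D(v,x)$ with $x \in P(v) \cup \{v\}$, so that each
can be looked up in $O(1)$ time.

\begin{lemma} \label{lemchain}
After $O(n)$ preprocessing, given an internal node $I=[a,b]$ and two of
its vertices $x_0,\ldots,x_{k+1}$, say $x_i$ and $x_j$, we can compute
$D(x_i,x_j)$ in $O(1)$ time.
\end{lemma}
\begin{proof}
If $x_i$ and $x_j$ are close, the answer is stored. Otherwise, by
symmetry, let $1 \leq i$ and $i+2 \leq j \leq k$. By Lemma~\ref{lemsep},
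a path from $x_i$ to $x_j$ that avoids $a$ and $b$ stays in the interior
of $I$ and cannot pass over a chain vertex. It therefore visits
$x_i,x_{i+1},\ldots,x_j$ in this order, and we obtain
\[ D(x_i,x_j) = D(x_i,a)D(a,x_j) \ \oplus\ D(x_i,b)D(b,x_j) \ \oplus\
   \prod_{q=i}^{j-1} D(x_q,x_{q+1}). \]
All factors are stored. Write $D(x_q,x_{q+1})=(d_q,\beta_q)$, where $d_q$
is finite because $G$ is connected. Then
\begin{equation} \label{eqchain}
   \prod_{q=i}^{j-1} D(x_q,x_{q+1}) =
   \Bigl( \sigma,\ \sigma + \min_{i \leq q < j} (\beta_q-d_q) \Bigr),
   \qquad \mbox{where } \sigma = \sum_{q=i}^{j-1} d_q .
\end{equation}
It suffices to keep, for each chain, the prefix sums of the $d_q$ and a
range-minimum structure for the $\beta_q-d_q$. The chains have total
length $n$.
\end{proof}

\subsection{Answering a Query} \label{secquery}
Let $J=[a,b]$ be a node with parent $J'=[a',b']$. On the edge between
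them we store the matrix
\[ M_J = \begin{pmatrix} D(a,a') & D(a,b') \\ D(b,a') & D(b,b')
         \end{pmatrix}, \]
whose entries are given by Lemma~\ref{lemlocal}. Matrices are multiplied
using the sum and product of pairs. For a vertex $s \in J$, let $R_s(J)$
be the row vector $(D(s,a), D(s,b))$. The ends of $J'$ are not in the
interior of $J$, so Lemma~\ref{lemsep} and Observation~\ref{obssep} give
$R_s(J') = R_s(J) M_J$. Therefore, if $[s,s]=J_0,J_1,\ldots,J_r$ is an
upward path in $T$, then
\begin{equation} \label{eqclimb}
   R_s(J_r) = (D(s,s), D(s,s)) \; M_{J_0} M_{J_1} \cdots M_{J_{r-1}} .
\end{equation}

Consider query vertices $s$ and $t$. If $s=t$, then $D(s,t)$ is stored.
Otherwise, we find in $O(1)$ time the lowest common ancestor $I$ of the
leaves $[s,s]$ and $[t,t]$, and its children $J$ and $K$ that lead to
these leaves. Each of $J$ and $K$ is disjoint from the interior of the
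other. By Lemma~\ref{lemsep}, every path from $s$ to $t$ meets
$\partial J$, and every path from $\partial J$ to $t$ meets $\partial K$.
Two applications of Observation~\ref{obssep} yield
\begin{equation} \label{eqquery}
   D(s,t) = \bigoplus_{x \in \partial J,\ y \in \partial K}
            D(s,x)\, D(x,y)\, D(y,t) .
\end{equation}
This sum has at most four terms. Their middle factors are given by
Lemma~\ref{lemchain}, applied to $I$. Their outer factors are the entries
of $R_s(J)$ and $R_t(K)$.

To prove Theorem~\ref{thmdist}, we evaluate~(\ref{eqclimb}) for $R_s(J)$
and $R_t(K)$ using Lemma~\ref{lemprod}. The tree has $N \leq 2n$ nodes,
and we take $M = N \lfloor m/n \rfloor \leq 2m$. Since
$A_{\ell+2}(i) \geq A_1(A_\ell(i)) > 2A_\ell(i)$ for $i \geq 1$, we have
$\alpha(M,N) \leq \alpha(m,n)+2$. All other preprocessing takes $O(n)$
time, and the rest of the query takes $O(1)$ time. This proves
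Theorem~\ref{thmdist}.

\subsection{A Remark on Optimality}
The following reduction from~\cite{BMS} explains why Lemma~\ref{lemprod}
appears. Take a tree with a number $c(e) \in (0,1)$ on each edge $e$.
Split $e$ into two edges of weight one, and attach a store to the
midpoint by an edge of weight $c(e)$. For distinct original nodes $s$ and
$t$, the difference $\dst_B(s,t)-\dst(s,t)$ is twice the least $c(e)$ on
the path between them. Thus, any proof of Theorem~\ref{thmdist} must
supply the bounds of Lemma~\ref{lemprod} for path minima. The optimality
of Theorem~\ref{thmdist} is deduced in~\cite{BMS} from this reduction and
a lower bound of Pettie~\cite{P}. We do not change that argument.

\section{Reporting Shortest Beer Paths in Outerplanar Graphs}
\label{secpath}
We now drop Lemma~\ref{lemprod}, so that the preprocessing takes $O(n)$
time, and evaluate~(\ref{eqclimb}) from left to right, one matrix at a
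time.

\begin{lemma} \label{lemshallow}
If some path from $s$ to $t$ has $L$ vertices, then this algorithm
computes $D(s,t)$ in $O(L)$ time.
\end{lemma}
\begin{proof}
Let $s \neq t$, and let $I$ and $J$ be as in Section~\ref{secquery}. The
parent of $[s,s]$ has $h$-value $h(s)$, and the $h$-values of internal
nodes strictly decrease towards the root. So the number of matrices
needed for $R_s(J)$ is at most $h(s)-h(I)$. The given path meets
$\partial J$, whose vertices have level at most $h(I)$. Each edge changes
the level by at most one, and hence $h(s)-h(I)<L$. The same argument
applies to $t$.
\end{proof}

It remains to recover the path. Whenever we compute a pair for two
vertices $u$ and $v$, in the preprocessing or in a query, we attach to
each finite coordinate a \emph{record} of constant size. It describes a
path in $G$ from $u$ to $v$ of that weight, which is a beer path in the
case of the second coordinate. Every pointer to a record has a bit that
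tells in which direction to read it. Coordinates arise in only four ways.
\begin{enumerate}
\item The initial labels in Section~\ref{seclocal} get the record of a
      single edge or a single vertex.
\item A minimum of two coordinates inherits the record of a smaller one.
\item In a product, we add the weight of a path from $u$ to some vertex
      $x$ and the weight of a path from $x$ to $v$. The new record points
      to the records of these two paths. If one of them has no edges, we
      simply reuse the record of the other.
\item A coordinate of~(\ref{eqchain}) gets a record that holds the node,
      $i$, $j$, and, for the second coordinate, a position $q$ of the
      minimum. It stands for a list of $j-i \geq 2$ stored records,
      namely those of $d_i,\ldots,d_{j-1}$, with $\beta_q$ in place of
      $d_q$ for the second coordinate. Each of these describes a path
      with at least one edge. The list is generated only when the record
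      is read.
\end{enumerate}
Each record is made in $O(1)$ time, so the time and space bounds are
unchanged.

The record of $\dst_B(s,t)$ describes a shortest beer path. Let $L$ be
its number of vertices. If $L>1$, then following the pointers unfolds the
record into an ordered tree whose leaves are the $L-1$ edges of the path,
and whose internal nodes have at least two children each. Traversing this
tree reports the path in $O(L)$ time. By Lemma~\ref{lemshallow},
computing the record took $O(L)$ time as well. This proves
Theorem~\ref{thmpath}.

\section{Proof of Lemma~\ref{lemlocal}} \label{seclocal}
Let $H$ be the graph on $0,\ldots,n+1$ in which close vertices are
adjacent; in particular, there is a loop at every vertex. Order the
vertices by level, breaking ties by number. A bucket sort does this in
$O(n)$ time. All vertices of $P(v)$ precede $v$, so $P(v)$ is exactly the
set of earlier neighbours of $v$ in $H$. Any two vertices of
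$P(x_i)=\{a,b,x_{i-1}\}$ are close, as noted before
Lemma~\ref{lemlocal}. Thus, each $P(v)$ is a clique of size at most
three.

Every edge $(u,v)$ of $G$ is in $H$. To see this, let $u$ precede $v$,
and let $v=x_i$ be in the chain of $[a,b]$. By the first claim of
Lemma~\ref{lemsep}, we have $u \in [a,b]$. If $u$ is not $a$ or $b$,
then, since it precedes $v$, it is one of $x_1,\ldots,x_{i-1}$. By the
second claim, $u=x_{i-1}$.

We give each edge $(x,y)$ of $H$ a label $w(x,y)=w(y,x)$. An edge of $G$
gets $(\omega(x,y),\infty)$, a loop gets $(0,0)$ at a store and
$(0,\infty)$ elsewhere, and every other edge gets $(\infty,\infty)$. Then
$D(x,y)$ is the sum, over all paths from $x$ to $y$ in $H$, of the
product of the labels on the path: buying beer corresponds to traversing
the loop at a store.

We compute these sums for all close $x$ and $y$ by recursion on the
number of vertices, for any labelling in which every loop has first
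coordinate $0$. If there are no vertices, there is nothing to do.
Otherwise, let $v$ be the last vertex and let $\lambda=w(v,v)$. We have
$\lambda^2=\lambda=(0,\infty) \oplus \lambda$, and hence
$\bigoplus_{j \geq 0} \lambda^j = \lambda$.
\begin{enumerate}
\item For each edge or loop $(x,y)$ with $x,y \in P(v)$, set
      \[ w(x,y) := w(x,y) \oplus w(x,v)\, \lambda\, w(v,y). \]
      Then delete $v$. A path between remaining vertices uses $v$ only in
      excursions $x,v,\ldots,v,y$ with $x,y \in P(v)$. Since $P(v)$ is a
      clique, $(x,y)$ is an edge or a loop, and the term added to its
      label is the sum over all such excursions. By distributivity, $D$
      is unchanged on the remaining vertices. Loops still have first
      coordinate $0$.
\item Recursively compute $D(x,y)$ for all remaining close vertices $x$
      and $y$. This includes all $x,y \in P(v)$.
\item A path that starts at $v$ takes the loop some number of times, and
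      then either stops or moves to a vertex of $P(v)$. Therefore, we can
      compute
      \[ D(v,y) = \bigoplus_{x \in P(v)} \lambda\, w(v,x)\, D(x,y)
         \qquad \mbox{for each } y \in P(v), \]
      and after that
      \[ D(v,v) = \lambda \oplus
         \bigoplus_{x \in P(v)} \lambda\, w(v,x)\, D(x,v). \]
\end{enumerate}
Since $|P(v)| \leq 3$, the first and third steps take $O(1)$ time. The
total time is $O(n)$, which proves Lemma~\ref{lemlocal}.

\end{document}
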